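\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title[Obstructed bundles in large degree]{Obstructed bundles of rank two on surfaces of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14D20; Secondary 14J60, 14J29, 14F08}
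\keywords{Vector bundle, Surface, Moduli space, Obstruction, Stability condition}

\begin{abstract}
Let $X\subset\pp^3$ be a very general surface of sufficiently large degree $n$. The moduli space of stable rank two bundles on $X$ is nonempty and good exactly when $c_2\geq (2n^3-15n^2+37n)/6$ for determinant $\Oo_X(-1)$, and exactly when $c_2\geq (n^3-9n^2+26n)/3$ for trivial determinant. In this range we find the largest component of the singular locus and decide when the moduli space is normal. At $n=5$ the first formula is the sharp bound of Mestrano and Simpson.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of stable bundles on a complex projective surface is called {\em good} if each of its components is generically smooth of the expected dimension. This holds for $c_2\gg0$ by work of Donaldson \cite{Do}, Zuo \cite{Zuo}, Gieseker and Li \cite{GL}, and O'Grady \cite{OG1}. There are effective bounds \cite{OG1,La}, but on a surface of general type the exact value of $c_2$ at which goodness begins is seldom known. O'Grady asked whether, for polarizations close to the canonical one, it is enough that the discriminant exceed the rank times $p_g+1$ \cite{OG2}.

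Mestrano and Simpson \cite{MS1} found the exact value for rank two and odd degree on a very general quintic: the moduli space is good from $c_2=10$ on. For $c_2\geq 11$ they also identified the largest component of its singular locus, and later they proved irreducibility \cite{MS2}. On a very general sextic, Pal \cite{Pal} obtained goodness for $c_2\geq20$. In large degree, O'Grady \cite[\S3]{OG1} and Mestrano \cite{Me} constructed components of more than the expected dimension.

Here we find the exact value on a very general surface $X\subset\pp^3$ of any sufficiently large degree $n$, for both parities. Let $M_1(c_2)$ and $M_2(c_2)$ be the moduli spaces of slope-stable rank two bundles with determinant $\Oo_X(-1)$ and $\Oo_X$ respectively, and put
$$
B_1(n)=\frac{2n^3-15n^2+37n}{6},\qquad B_2(n)=\frac{n^3-9n^2+26n}{3}.
$$
Theorem \ref{main} says that there is an $n_0$ such that, for $n\geq n_0$ and $\iota=1,2$,
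$$
M_\iota(c_2)\mbox{ is nonempty and good}\iff c_2\geq B_\iota(n).
$$
In this range the singular locus has codimension $c_2-B_\iota(n)+1$, and O'Grady's family is its only component of that codimension. Thus the known examples give the true threshold. In particular O'Grady's question has a positive answer for slope-stable rank two bundles on these surfaces.

The dimension counts which work for the quintic are too weak here. At the threshold the expected dimension is about $5n^3/6$. The space $H^0(K_X^{\otimes2})$ of spectral covers has dimension about $7n^3/6$, and the usual bound for special Serre extensions can be equally large. We use three further ingredients. In \S\ref{sec-ext} the count of extensions is improved by considering curves singular along the zeros of a section. In \S\ref{sec-elem}, elementary transformations show that a counterexample of least discriminant cannot be very unstable on certain curves. In \S\ref{sec-stab} we bound the sections of complexes on $X$ by means of Bridgeland stability on $\pp^3$. This is modelled on the treatment of plane curves by Feyzbakhsh and Li \cite{FL}, and rests on the restriction of stability conditions due to Polishchuk \cite{Po} and Li \cite{Li}. After the examples of \S\ref{sec-examples}, these tools are combined in \S\ref{sec-dim}.

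Our estimates are asymptotic, and we do not compute $n_0$. Since $B_1(5)=10$, it is natural to ask whether $B_1(n)$ is the threshold for every $n\geq5$. We do not settle this for $6\leq n<n_0$.

\section{Obstructions on a surface of degree $n$}
\label{sec-obs}

Let $X\subset\pp^3$ be very general of degree $n\geq6$. We use only that $X$ is smooth, that ${\rm Pic}(X)$ is generated by $\Oo_X(1)$, and Xu's theorem \cite{Xu}: an integral curve in $|\Oo_X(a)|$ has geometric genus $g>an(n-5)/2$. Put
$$
k=n-4,\qquad \chi=\chi(\Oo_X)=1+\binom{n-1}{3},\qquad h(m)=h^0(\Oo_X(m)),
$$
so that $K_X=\Oo_X(k)$. First Chern classes are regarded as integers, the slope is $c_1/\rk$, and a curve in $|\Oo_X(a)|$ is said to have degree $a$. For an integral curve of degree $a$, Xu's theorem reads
\begin{equation}
\label{xu}
g-1\geq a(k-1)n/2,\qquad \delta:=p_a-g\leq a(a+1)n/2.
\end{equation}

Let $E$ be a slope-stable bundle of rank two, considered up to twist. Put $V=\End^0(E)$ and $\Delta=c_2-nc_1^2/4$. The expected dimension of the moduli space is $4\Delta-3\chi$. As in \cite{MS1}, call $E$ {\em potentially obstructed} if $H^2(V)=H^0(V(k))^*$ is nonzero. Define
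$$
D(E)=\min\{c_1(E(m)):H^0(E(m))\neq0\},\qquad j(E)=\min\{m:H^0(V(m))\neq0\}.
$$
Stability means $D\geq1$. Squaring a section shows that $1\leq j\leq D$, and $E$ is potentially obstructed if and only if $j\leq k$. A nonzero $\psi\in H^0(V(j))$ has only finitely many zeros. We write $\beta=-\det\psi\in H^0(\Oo_X(2j))$, so that $\psi^2=\beta$.

\begin{lemma}
\label{square}
If $\beta$ is a square, possibly zero, then $D=j$.
\end{lemma}
\begin{proof}
If $\beta=\alpha^2$, then $\psi+\alpha$ has rank one, so it factors through $L(j)$ for a line bundle $L\subset E$. Both $E\otimes L^*$ and $E^*\otimes L(j)$ have sections, and their first Chern classes add up to $2j$.
\end{proof}

A {\em family} means an irreducible locally closed subset $Z$ of some $M_\iota(c_2)$ on which $D$ and $j$ are constant. Its dimension is denoted by $z$.

We shall consider sequences of surfaces with $n\to\infty$, and pass to subsequences freely. In a formula said to hold {\em in the limit}, each twist, slope, first Chern class or degree of a curve stands for its limit after division by $n$. Each dimension, length, discriminant or $\ch_2$ stands for its limit after division by $n^3/6$. Thus $\chi$ becomes $1$, an intersection number $aa'n$ becomes $6aa'$, and $h(x)$ becomes
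$$
R(x)=x_+^3-(x-1)_+^3,\qquad\mbox{where } x_+=\max(x,0).
$$
The function $R$ is convex and $R''$ is nondecreasing.

\section{Bundles with a section}
\label{sec-ext}

Let $Z$ be a family, twisted so that $c_1=D$. Its members are extensions
\begin{equation}
\label{serre}
0\to\Oo_X\to E\to\Jj_P(D)\to0,
\end{equation}
where $P$ is a local complete intersection of length $\ell=\Delta+nD^2/4$. Put
$$
\sigma_D(\Delta)=3\ell-h(k+D)-1=3\Delta-\chi-1-nD(2k-D)/4 .
$$
Let $\Sigma_D(\Delta)$ be the closure of the set of stable bundles \eqref{serre} with $H^0(\Jj_P(k+D))=0$. It is empty or irreducible, of dimension at most $\sigma_D(\Delta)$.

Choose an irreducible variety of extensions dominating $Z$, and let $\Pp$ be its image in the Hilbert scheme. For a general member put
$$
\gamma=h^0(\Jj_P(k+D)),\qquad \gamma_2=h^0(\Jj_P^2(k+D)),\qquad e=h^1(\Jj_P(k+D)).
$$
The space of extension classes has dimension $e$, and
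\begin{equation}
\label{e}
e=\ell-h(k+D)+\gamma=1+h^1(E(k)),\qquad z\leq\dim\Pp+e-1 .
\end{equation}
Part (ii) of the next lemma is the argument of \cite[\S7.1]{MS1}.

\begin{lemma}
\label{ext}
{\rm(i)} If $\gamma=0$, then $Z\subset\Sigma_D(\Delta)$.

{\rm(ii)} If $\gamma>0$, then $z\leq2\ell-1$.

{\rm(iii)} In all cases $z\leq\sigma_D(\Delta)+\gamma_2$.

{\rm(iv)} If $\gamma_2>0$, there is an $a\geq0$ such that $\gamma_2\leq h(k+D-2a)$ and
$$
z\leq \tfrac13\bigl(4\ell+h(a)\bigr)+e .
$$
\end{lemma}
\begin{proof}
Part (i) is clear. By \cite{Bri}, a punctual subscheme of length $m$ depends on at most $m-1$, $m$ or $m+1$ parameters, according as its support is fixed, lies on a fixed curve, or is free. Counting pairs of a curve of degree $k+D$ and a subscheme on it gives $\dim\Pp+\gamma\leq h(k+D)+\ell$ when $\gamma>0$. This proves (ii).

The extension class is a linear form $\xi$ on $H^0(\Oo_P(k+D))$ which kills $H^0(\Oo_X(k+D))$. It generates the dualizing module of $P$, since $E$ is locally free. Hence $(v,y)\mapsto\xi(v(y))$ is a perfect pairing between ${\rm Hom}(\Jj_P,\Oo_P)$ and $H^0(\Jj_P/\Jj_P^2(k+D))$. At a general point of $\Pp$ every $y\in H^0(\Jj_P(k+D))$ deforms with $P$, so it pairs to zero with the tangent space of $\Pp$. Therefore
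\begin{equation}
\label{P1}
\dim\Pp\leq2\ell-\gamma+\gamma_2,
\end{equation}
which gives (iii).

For (iv), let $y\in H^0(\Jj_P^2(k+D))$ be general. Let $C$ be the reduced union of its multiple components, of degree $a$. By Bertini's theorem $2C$ is fixed in the linear system, so $\gamma_2\leq h(k+D-2a)$. If $r$ points of the support of $P$ lie off $C$, then
\begin{equation}
\label{P2}
\dim\Pp\leq h(a)+\ell+r .
\end{equation}
Now project the variety of pairs $(P,y)$ to $y$. The subschemes defined by $\Jj_P^2$ form a flat family, so the universal $y$ lies in the square of the universal ideal, and its derivatives lie in $\Jj_P$. The image of the projection thus has dimension at most $\gamma$. The $r$ points are isolated singularities of $y=0$, so the general fibre has dimension at most $\ell-r$. Hence $\dim\Pp+\gamma_2\leq\gamma+\ell-r$. Adding \eqref{P1} and \eqref{P2} gives $3\dim\Pp\leq4\ell+h(a)$.
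\end{proof}

\section{Elementary transformations and spectral covers}
\label{sec-elem}

\subsection{Counting transformations}
Let $C\subset X$ be an integral curve of degree $a$, with normalization $\nu:\tilde C\to C$. For a torsion-free sheaf $Q$ of rank one on $C$, put $\deg Q=\chi(Q)-\chi(\Oo_C)$ and $\tilde Q=\nu^*Q/{\rm torsion}$. Then $\ch_2(Q)=\deg Q-a^2n/2$, and
\begin{equation}
\label{degQ}
\deg Q-\delta\leq\deg\tilde Q\leq\deg Q .
\end{equation}
Indeed $Q\subset\nu_*\tilde Q$, and $Q$ contains an invertible sheaf whose pullback is $\tilde Q$.

If $Q$ is a quotient of $E$, the kernel $E'$ is a bundle, called an {\em elementary transformation of type $(a,d)$}, where
\begin{equation}
\label{d}
d:=\Delta(E)-\Delta(E')=a^2n/4+an\,c_1(E)/2-\deg Q .
\end{equation}
We have $D(E')\geq D(E)-a$.

\begin{lemma}
\label{cost}
Suppose $a\leq k-1$. The bundles $E$ having a given $E'$ as an elementary transformation of type $(a,d)$ depend on at most
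$$
\kappa(a,d)=\max\bigl(2d,\;h(a)+(d+a^2n/4)_+\bigr)
$$
parameters.
\end{lemma}
\begin{proof}
The bundle $E$ is a transformation of $E'(a)$ of type $(a,-d)$. It is determined by $C$ and a line bundle quotient of $\nu^*E'(a)$. The tangent space to such quotients is $H^0(\tilde C,L)$, where $\deg L\leq2d+a^2n/2$ by \eqref{degQ} and \eqref{d}. If $L$ is special, Clifford's theorem and the $h(a)-1$ parameters for $C$ give the second term.

Otherwise $h^0(L)\leq2d+a^2n/2+1-g$. The tangent space to a family of curves of geometric genus $g$, at a general point, injects into the sections of the normal sheaf of $\tilde C\to X$ modulo torsion \cite{AC}. This line bundle has degree at most $2g-2-akn$, so $C$ depends on at most $(g-akn/2)_+$ parameters. By \eqref{xu} the total is at most $2d+a(a-k+1)n/2\leq2d$.
\end{proof}

\subsection{Minimal exceptional families}
\label{sec-minimal}
Fix $\epsilon>0$. A family $Z$ of potentially obstructed bundles is {\em $\epsilon$-exceptional} if it satisfies none of the following:
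\begin{itemize}
\item[(a)] $D\leq2$ and $Z$ is dense in $\Sigma_D(\Delta)$;
\item[(b)] $z<\sigma_{\min(D,2)}(\Delta)$;
\item[(c)] $z\leq2\Delta+(1-\epsilon)\chi$.
\end{itemize}
It is {\em minimal} if $\Delta$ is least among the $\epsilon$-exceptional families on $X$ of either parity. This makes sense because $4\Delta$ is a nonnegative integer. For the rest of this section $Z$ is minimal and $E\in Z$ is very general.

\begin{lemma}
\label{descent}
Let $E'$ be an elementary transformation of $E$ of type $(a,d)$, with $a\leq\min(k-1,D-2)$. If $E'$ is potentially obstructed, then $d\leq h(a)+a^2n/4$.
\end{lemma}
\begin{proof}
Otherwise $d>0$ and $\kappa(a,d)=2d$. Since $E$ is very general, the pair $E'\subset E$ moves in an irreducible variety dominating $Z$, along which $E'$ stays potentially obstructed. We have $D(E')\geq2$, so the general $E'$ form a family $Z'$ of stable bundles. It is not exceptional, by minimality. Therefore
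$$
z\leq\dim Z'+2d\leq\max\bigl(\sigma_2(\Delta)-d,\;2\Delta+(1-\epsilon)\chi\bigr).
$$
As $\sigma_2\leq\sigma_1$, the family $Z$ satisfies (b) or (c), a contradiction.
\end{proof}

Now suppose in addition that $D\geq j+2$, and take $0\neq\psi\in H^0(V(j))$.

\begin{lemma}
\label{layers}
Let $f=f_1\cdots f_r$, where $f_i$ defines an integral curve $C_i$ of degree $a_i\leq j-1$, repetitions being allowed. Put $A_i=a_1+\cdots+a_i$. Let $\Ll\subset f^{-1}\End(E)/\End(E)$ be a subsheaf which is generated by $\psi/f$ at the generic points of the $C_i$. Then $\Ll$ has a filtration whose quotients $\Ll_i$ are torsion-free of rank one on $C_i$, with
$$
\deg\Ll_i\leq2h(a_i)+a_i(a_i+A_i+1)n .
$$
\end{lemma}
\begin{proof}
Intersect $\Ll$ with the subsheaves $(f_1\cdots f_i)^{-1}\End(E)/\End(E)$. Then $\Ll_i\subset\End(E)(A_i)|_{C_i}$ is generically spanned by $\psi$. Let $N\subset\nu^*\End(E)$ be the line subbundle spanned by $\psi$ on $\tilde C_i$. Apply \eqref{degQ} to the dual of the saturation of $\Ll_i$. As $C_i$ is Gorenstein, this gives $\deg\Ll_i\leq\deg N+a_iA_in$.

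If $\beta\neq0$ on $C_i$, the trace form gives a nonzero map $N^{\otimes2}\to\Oo$, so $\deg N\leq0$. Otherwise $\psi$ is nilpotent on $C_i$. Let $Q$ be the quotient of $E|_{C_i}$ by the kernel of $\psi$. The corresponding $E'$ is preserved by $\psi$, so it is potentially obstructed. By \eqref{degQ}, \eqref{d}, Lemma \ref{descent} and \eqref{xu},
$$
\deg N=a_in\,c_1(E)-2\deg\tilde Q\leq2d-a_i^2n/2+2\delta\leq2h(a_i)+a_i(a_i+1)n . \qedhere
$$
\end{proof}

\subsection{The spectral cover}
\label{sec-spectral}
We keep the hypothesis $D\geq j+2$. Let $z'$ be the dimension of the set of forms $\beta$ obtained from general pairs $(E,\psi)$ with $E\in Z$. For such a pair write $\beta=f^2\beta_0$ with $\beta_0$ squarefree. By Lemma \ref{square}, $\beta_0$ is not constant, so $a:=\deg f\leq j-1$. Factor $f$ as in Lemma \ref{layers}, with $a_1\geq a_2\geq\cdots$, and put
$$
u_i=2h(a_i)+a_i(a_i+A_i+1)n/2 .
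$$

\begin{proposition}
\label{spectral}
{\rm(i)} We have $z'\leq h(2j-2a)+\sum h(a_i)$ and $z\leq z'+\sum u_i+O(n^2)$.

{\rm(ii)} If $a_1>n/2$, then for some $d$ with $0\leq d\leq\min(\Delta,\,h(a_1)+a_1^2n/4)$,
$$
z\leq d+h(a_1)+a_1^2n/4+h(2j-2a)+\sum_{i\geq2}\bigl(h(a_i)+u_i\bigr)+O(n^2).
$$
\end{proposition}
\begin{proof}
The bound for $z'$ counts factorizations. Fix $\beta$, and let $E^\sharp\subset f^{-1}E$ be the reflexive sheaf generated by $E$ under $\psi/f$. It comes from a divisor class on the normal double cover branched along $\beta_0$. On a resolution of this cover, the preimage of a general plane section is a smooth, nef and big curve of genus $O(n^2)$. The irregularity is therefore $O(n^2)$, and $E^\sharp$ depends on $O(n^2)$ parameters.

With $E^\sharp$ fixed, the tangent space to the scheme of $\psi$-invariant subsheaves $E\subset E^\sharp$ is $H^0(\Ll)$, where $\Ll$ is the sheaf of maps $E\to E^\sharp/E$ commuting with $\psi$. At the generic point of $C_i$ the matrix $\psi$ is not scalar modulo $f_i$, so $E$ has a basis $v,\psi v$. Then $E^\sharp$ has the basis $v,\psi v/f$, and $\Ll$ is generated by $\psi/f$. Thus Lemma \ref{layers} applies. Clifford's inequality on an integral curve gives
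$$
h^0(\Ll_i)\leq\max\bigl(0,\;\tfrac12\deg\Ll_i+1,\;\deg\Ll_i+1-p_a(C_i)\bigr)\leq u_i,
$$
where we used $A_i\leq k-1$. This proves (i).

In (ii) the factor $f_1$ occurs only once. Let $E'$ be the transformation along $C_1$ with generic basis $f_1v,\psi v$, and let $(a_1,d')$ be its type. It is stable and is preserved by $\psi/f_1$. By Bogomolov's inequality and Lemma \ref{descent}, $d=d'_+$ lies in the stated range, and $\kappa(a_1,d')\leq d+h(a_1)+a_1^2n/4$. Count the pairs $(E',\psi/f_1)$ as in (i). The inclusion $\End(E')\subset\End(E)(a_1)$ is generically an isomorphism along $C_i$ for $i\geq2$. So the graded pieces again embed in $\End(E)(A_i)|_{C_i}$ and contribute at most $u_i$. Lemma \ref{cost} completes the count.
\end{proof}

\section{Counting sections by way of $\pp^3$}
\label{sec-stab}

\subsection{Stability conditions}
Let $Y$ be $X$ or $\pp^3$, of dimension $r$. A real polynomial $\Pi$ of degree at most $r$ defines a linear function of the Chern character by $\Pi(\Oo_Y(x))=\Pi(x)$. On $X$ the polynomials $1,x,x^2$ give $\rk$, $c_1$, $2\ch_2/n$. For $t=(t_1<\cdots<t_r)$ let $\Pi_t$ be the monic polynomial with these roots.

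We use the stability conditions of \cite{Br,AB} on $X$ and of \cite{Ma,BMS} on $\pp^3$, in the form given by Li \cite[\S\S1.1, 1.2]{Li}. To each $t$ is attached a bounded t-structure $(\Dd_t^>,\Dd_t^\leq)$ on $D^b(Y)$, with ${\rm Hom}(\Dd^>_t,\Dd^\leq_t)=0$. Its heart $\Dd_t^>\cap\Dd_t^\leq[1]$ contains the points, and $\Pi_t\geq0$ on the heart. In each of these stability conditions, cutting at a phase gives a shift of the t-structure attached to the roots of the corresponding real linear combination of the real and imaginary parts of the central charge, provided that combination has degree $r$. The following properties hold.
\begin{itemize}
\item[(S1)] Tensoring by $\Oo(1)$ adds $1$ to every $t_i$. If $t_i<t_i'$ for all $i$, then $\Dd_{t'}^>\subset\Dd_t^>$.
\item[(S2)] If $t_1<t_1'<t_2<\cdots<t_r<t_r'$, then $\Dd_t^>[1]\subset\Dd_{t'}^>$. Consequently $\Pi_{t'}(A)\leq0\leq\Pi_t(A)$ for $A\in\Dd_t^>\cap\Dd_{t'}^\leq$.
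\item[(S3)] On $X$, let $\Coh^b$ be the heart generated by torsion sheaves, semistable sheaves of slope $>b$, and shifts $F[1]$ of semistable sheaves of slope $\leq b$. For any $b\in(t_1,t_2)$, the central charge $-\Pi_t+\sqrt{-1}(c_1-b\,\rk)$ on $\Coh^b$ is a stability condition. The categories $\Dd_t^>$ and $\Dd_t^\leq$ consist of the objects with all phases $>1/2$ and $\leq1/2$ respectively.
\end{itemize}
In (S3), the truncation triangle of an object of $\Coh^b$ is an exact sequence $0\to A'\to A\to A''\to0$ in $\Coh^b$. Varying $b$ shows that
\begin{equation}
\label{slopes}
\Hh^0(A')\mbox{ has slopes }\geq t_2,\qquad \Hh^{-1}(A'')\mbox{ is torsion-free with slopes }\leq t_1 .
\end{equation}

For real $m$ put $t(m)=(m-2n-2,\,m-n-1,\,m)$. Let $s(m)=(s_1,s_2)$ be the roots of $\Pi_{t(m)}(x)-\Pi_{t(m)}(x-n)$, namely
$$
m-1-n/2\pm\sqrt{n^2/4+(2n+1)/3}.
$$
Thus $s_1=m-n+O(1)$, $s_2=m+O(1)$ and $s_2-s_1>n$. Write $(\Dd^{>m},\Dd^{\leq m})$ for the t-structure on $X$ attached to $s(m)$. Let $i:X\to\pp^3$ be the inclusion. The following is a case of the restriction theorem of \cite[\S1.3]{Li}.

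\begin{lemma}
\label{restrict}
We have $i_*\Dd^{>m}\subset\Dd^>_{t(m)}$ and $i_*\Dd^{\leq m}\subset\Dd^\leq_{t(m)}$.
\end{lemma}
\begin{proof}
Put $\Pi=\Pi_{t(m)}$, and take the stability condition on $\pp^3$ with central charge $-\Pi+\sqrt{-1}\,\Pi'$. The roots $t$ of any $\Pi+c\Pi'$ are more than $n$ apart. Indeed, after translation $\Pi=x^3-N^2x$ with $N=n+1$. The function $L=\Pi'/\Pi$ decreases between its poles, and $L(x+N)>L(x)$ for $-2N<x<N$.

By (S1) and (S2), tensoring with $\Oo_X$ therefore preserves each of the corresponding $\Dd_t^>$, so it does not lower phases. Under this hypothesis \cite[Corollary 2.2.2]{Po} gives a stability condition on $X$ in which $A$ is semistable of a given phase if and only if $i_*A$ is. Points are stable of phase one. By the argument of \cite[\S10]{Br} it is then the tilted stability condition with the same central charge, which is that of (S3) for $s(m)$, up to rescaling the real and imaginary parts.
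\end{proof}

\subsection{The estimate}
\begin{lemma}
\label{growth}
Let $A\in D^b(\pp^3)$ and $\tau>0$. Triples are compared componentwise.

{\rm(i)} If $A\in\Dd_t^\leq$ with $t\leq(-2,-1,\tau)$, then $A$ and $A(-1)$ have no cohomology in negative degrees, and $(\tau+3)h^0(A(-1))\leq\tau h^0(A)$.

{\rm(ii)} If $A\in\Dd_t^>$ with $t\geq(-\tau-3,-2,-1)$, then $A$ and $A(-1)$ have no cohomology in degrees $>1$, and $(\tau+3)h^1(A)\leq\tau h^1(A(-1))$.
\end{lemma}
\begin{proof}
Let $t^0=(-5/2,-3/2,-1/2)$. Line bundles are semistable for the central charge $-\Pi_{t^0}+\sqrt{-1}\,\Pi_{t^0}'$ \cite[\S4]{Sch}. Their phases show that $\Oo(-r)[r]$, for $0\leq r\leq3$, lies in the heart attached to $t^0$. This heart is therefore Beilinson's heart, with these four simple objects. Let $A^r$ denote the cohomology objects of $A$ for it. Then $h^r(A)$ and $h^r(A(-1))$ are the multiplicities of $\Oo$ and of $\Oo(-3)[3]$ in $A^r$.

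For (i), take $t'$ slightly larger than $(-2,-1,\tau)$. By (S1) and (S2), $A^r=0$ for $r<0$ and $A^0\in\Dd_{t^0}^>\cap\Dd_{t'}^\leq$. So $\Pi_{t'}(A^0)\leq0$. As $t'$ tends to $(-2,-1,\tau)$, this becomes $-2\tau h^0(A)+2(\tau+3)h^0(A(-1))\leq0$.

For (ii), take $t'$ slightly smaller than $(-\tau-3,-2,-1)$. Now $A^r=0$ for $r>1$ and $A^1[-1]\in\Dd_{t'}^>\cap\Dd_{t^0}^\leq$. So $\Pi_{t'}(A^1)\leq0$, which becomes $2(\tau+3)h^1(A)-2\tau h^1(A(-1))\leq0$.
\end{proof}

For an integer $m$, a {\em slice of level $m$} is an object $S\in\Dd^{>m-1}\cap\Dd^{\leq m}$. Put
$$
\alpha=\frac mn,\qquad p=\frac{c_1(S)-(m-n)\rk(S)}{n},\qquad q=\frac{c_1(S)-m\,\rk(S)}{n},\qquad \|S\|=p+q .
$$
By (S3), $S\in\Coh^b$ for $s_1(m)<b<s_2(m-1)$. Hence $\|S\|\geq0$ and $p,q\geq-O(\|S\|/n)$. Moreover $\Pi_{s(m)}(S)\leq0\leq\Pi_{s(m-1)}(S)$, so
\begin{equation}
\label{class}
\ch(S)=p\,\ch(\Oo_X(m))-q\,\ch(\Oo_X(m-n))+O(n^2\|S\|)\,[{\rm point}].
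\end{equation}

\begin{proposition}
\label{clifford}
Let $S$ be a slice of level $m$ with $0\leq m<2n$. Up to errors $O(\|S\|/n)$ with absolute constants,
$$
\frac6{n^3}\bigl(h^0(S)-h^{-1}(S)\bigr)\leq pR(\alpha)-qR(\alpha-1),
$$
and $6h^1(S)/n^3\leq q(2-\alpha)^3$ if $m\geq n$. If $m\leq n$, then $h^{-1}(S)=0$. Objects of $\Dd^{\leq-1}$ have no sections.
\end{proposition}
\begin{proof}
The object $T=S(n-m)$ is a slice of level $n$. By Lemma \ref{restrict}, both parts of Lemma \ref{growth} apply to $i_*T$ with $\tau=n$. So $T$ and $T(-1)$ have only $H^0$ and $H^1$, and
$$
h^0(T)+h^1(T)\leq\frac{n+3}{3}\bigl(\chi(T)-\chi(T(-1))\bigr).
$$
By \eqref{class} the right side is $(p+q)n^3/6$, and $\chi(T)=(p-q)n^3/6$, both up to $O(n^2\|S\|)$. Hence $h^0(T)\leq pn^3/6$ and $h^1(T)\leq qn^3/6$, with the same error.

For $m\leq n$, apply Lemma \ref{growth}(i) to $T,T(-1),\ldots$ with $\tau=n,n-1,\ldots$. For $m\geq n$, apply (ii) to $T(1),T(2),\ldots$ with $\tau=n-1,n-2,\ldots$. We obtain respectively
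$$
h^0(S)\leq h^0(T)\frac{\binom{m+3}{3}}{\binom{n+3}{3}},\qquad
h^1(S)\leq h^1(T)\frac{\binom{2n-m+2}{3}}{\binom{n+2}{3}} .
$$
In the first case $h^{-1}(S)=0$. In the second, $h^0(S)-h^{-1}(S)=\chi(S)+h^1(S)$, and $6\chi(S)/n^3=pR(\alpha)-q\bigl((\alpha-1)^3+(2-\alpha)^3\bigr)$ up to the allowed error. The last assertion holds because $t(-1)<t^0$.
\end{proof}

\section{Examples of large families}
\label{sec-examples}

The sets $\Sigma_1$ and $\Sigma_2$ are the families of \cite[\S3]{OG1} and \cite{Me}. For bundles in $M_\iota(c_2)$, direct calculation gives
\begin{equation}
\label{codim}
(4\Delta-3\chi)-\sigma_\iota(\Delta)=c_2-B_\iota(n)+1 .
\end{equation}

\begin{proposition}
\label{examples}
Let $n$ be large, and put $\ell=\Delta+n\iota^2/4$. If $\ell>h(k+\iota)$, then $\Sigma_\iota(\Delta)$ is nonempty of dimension $\sigma_\iota(\Delta)$ and consists of potentially obstructed bundles. For every $c_2<B_\iota(n)$, the space $M_\iota(c_2)$ is empty or not good.
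\end{proposition}
\begin{proof}
If $\ell>h(k+\iota)$, a general set $P$ of $\ell$ points has the Cayley-Bacharach property for $\Oo_X(k+\iota)$. So the general extension \eqref{serre} with $D=\iota$ is locally free. It is stable and has a unique section up to scalars, which gives the dimension. It is potentially obstructed because $j\leq\iota\leq k$. If also $c_2<B_\iota(n)$, then by \eqref{codim} the potentially obstructed locus has at least the expected dimension, and $M_\iota(c_2)$ is not good.

Suppose $\ell\leq h(k+\iota)$, so that $\Delta\leq\chi+O(n^2)$. We may assume that the expected dimension is nonnegative, so $\Delta\geq3\chi/4$. Take $\ell$ general points on a smooth curve $C$ of degree two. As $h^0(\Oo_C(k+\iota))=O(n^2)$, they have the Cayley-Bacharach property, and $e=\ell-O(n^2)$. The resulting bundles are stable and have at most two independent sections. They depend on at least $2\Delta-O(n^2)>4\Delta-3\chi$ parameters.
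\end{proof}

\section{Dimension estimates and the sharp bound}
\label{sec-dim}

\begin{theorem}
\label{noexc}
There are $\epsilon>0$ and $n_0$ such that a very general surface of degree $n\geq n_0$ carries no $\epsilon$-exceptional family.
\end{theorem}

Suppose not. Then there is a sequence of surfaces with $n\to\infty$, carrying minimal $\epsilon$-exceptional families $Z$ with $\epsilon\to0$. Let $E\in Z$ be very general. We may assume that either $D\leq j+1$ throughout, or $D\geq j+2$ throughout.

In the first case $D\leq k+1$, so $\sigma_D<\sigma_2$ if $D>2$. Since (a) and (b) fail, Lemma \ref{ext}(i) shows that $\gamma>0$, and hence $z\leq2\ell-1$. In the second case $z=O(n^3)$ by Proposition \ref{spectral}. As $z\geq\sigma_2(\Delta)$, in both cases $\Delta$ and $z$ are $O(n^3)$, and we can take limits as in \S\ref{sec-obs}.

\begin{lemma}
\label{basic}
In the limit,
$$
z\geq2\Delta+1,\qquad z\geq3\Delta-1,\qquad 2\Delta\geq1+3j^3,\qquad z\geq2+3j^3 .
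$$
\end{lemma}
\begin{proof}
The first two inequalities are the failure of (c) and (b). Let $C$ be a general plane section. By the Grauert-M\"ulich theorem \cite[\S3.1]{HL}, the Harder-Narasimhan factors of $V(m)|_C$ have degree divided by rank equal to $mn+O(n)$. By \cite[Theorem 5.5]{FL}, a semistable bundle on $C$ of rank $r$ and degree $rxn$, with $1\leq x\leq(n-3)/2$, has at most $r(x+1)(x+2)/2$ sections. With Serre duality, this gives $h^0(V(m)|_C)\leq3m^2/2+O(n)$ for $0\leq m\leq k$.

Sum over $j\leq m\leq k$. In the limit $h^2(V)\leq3(1-j^3)$, so $z\leq h^1(V)\leq4\Delta-3j^3$. The last two inequalities now follow from the first.
\end{proof}

\subsection{When $D\leq j+1$}
Here $D=j\leq1$ in the limit, and $z\leq2\Delta+3D^2$. By Lemma \ref{basic}, $D^2\geq1/3$ and $\Delta\leq1+3D^2$. Define $\theta>0$ by $(1+\theta)^2=1+2\Delta/3$. Then $\theta<D$, because $5/3+2D^2<(1+D)^2$ for $1/2\leq D\leq1$.

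\begin{lemma}
\label{ebound}
In the limit, $e\leq\theta\bigl(1-(D-\theta)/2\bigr)^3$.
\end{lemma}
\begin{proof}
For the calculation, twist all Chern characters and parameters formally so that $c_1(E)=0$. Then $\Pi_s(E)=2s_1s_2-2\Delta/n$. So there are two consecutive levels, with $s_2=-\theta n/2+o(n)$, such that $\Pi_s(E)>0$ at the lower one and $\Pi_s(E)\leq0$ at the upper one. We show that at each of them $E$ lies in $\Dd_s^>$ or in $\Dd_s^\leq$.

Let $0\to F\to E\to Q\to0$ be the truncation sequence, and suppose $F\neq0$. Then $F$ is a sheaf, and the kernel of $F\to E$ is $K=\Hh^{-1}(Q)$. The image has rank at most two and $c_1\leq0$. By \eqref{slopes}, $\rk(K)(s_2-s_1)\leq-2s_2<n$, so $K=0$. A rank one subsheaf of $E$ has slope at most $-D/2<s_2$. Hence $F$ has rank two, and $Q$ is a torsion sheaf with $w:=c_1(Q)\leq-2s_2$.

We claim that any torsion quotient $Q$ of $E$ with $c_1(Q)=w\leq-2s_2$ satisfies
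\begin{equation}
\label{torsion}
2\ch_2(Q)/n\geq-w(w+D).
\end{equation}
First let $Q$ be torsion-free on an integral curve $C$ of degree $a$. For $Q=E|_C$ the left side is $-2a^2$ and the claim is clear. If $Q$ has rank one, the claim says $\deg Q\geq-aDn/2$. This holds if the section in \eqref{serre} has nonzero image in $Q$. Otherwise the kernel $E'$ has $D(E')\leq D-a\leq k$, so it is potentially obstructed. Lemma \ref{descent} applies, since $\theta<D$ in the limit, and gives $\deg Q\geq-h(a)\geq-aDn/2$ for large $n$.

In general, let $f$, of degree $a$, define a component of the support of $Q$. Up to a sheaf of finite length, which only increases $\ch_2$, the sheaf $Q/fQ$ is of the kind just treated, with $c_1=w_0\geq a$. The sheaf $fQ$ is a quotient of $E(-a)$ with $c_1=w_1=w-w_0$. By induction the left side of \eqref{torsion} is at least $-w_0(w_0+D)-w_1(w_1+D)-2aw_1$, which proves the claim.

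For the truncation $Q$ we obtain
$$
0\geq\Pi_s(Q)\geq w(-s_1-s_2-w-D)\geq w(s_2-s_1-D).
$$
As $s_2-s_1>n>D$, this forces $w=0$. Then $Q=0$, since points lie in $\Dd_s^>$.

Thus $E$ is a slice. Return to $c_1(E)=D$. In the limit, $E(k)$ is a slice with $\alpha=1+(D-\theta)/2>1$ and $q=\theta$. Apply Proposition \ref{clifford} and \eqref{e}.
\end{proof}

The rest of this subsection takes place in the limit. By Lemmas \ref{ext}(iii) and \ref{basic}, $\gamma_2\geq3D-\frac32D^2>1$. So in Lemma \ref{ext}(iv) we have $R(1+D-2a)>1$, whence $a\leq1/2$ and
\begin{equation}
\label{nil}
z\leq\tfrac43\Delta+2D^2+\tfrac1{24}+\theta\bigl(1-(D-\theta)/2\bigr)^3 .
\end{equation}
If $\Delta\leq2$, then $\theta\leq0.53$. By Lemma \ref{basic}, $z-\frac43\Delta\geq\frac43+D^3$. Since $2D^2-D^3\leq D$, we get
\begin{equation}
\label{false}
\tfrac43\leq D+\tfrac1{24}+0.53\,(1.265-D/2)^3 .
\end{equation}
If $\Delta\geq2$, replace $z$ by $3\Delta-1$ in \eqref{nil}. While $\theta\leq D$, the derivative of the last term with respect to $\Delta$ is at most $5/6$. So the inequality remains true when $\Delta$ is lowered to $2$, and \eqref{false} follows again. But the right side of \eqref{false} is convex in $D$ and is less than $1.3$ at $D=1/2$ and at $D=1$. This excludes the case $D\leq j+1$.

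\subsection{When $D\geq j+2$}
We use the notation of \S\ref{sec-spectral}. The main point is that the spectral cover cannot vary too much.

\begin{proposition}
\label{core}
In the limit, $z'\leq z-1/8$.
\end{proposition}
\begin{proof}
Since $z'\leq R(2j)$ and $z\geq2$, we may suppose $j>1/2$ in the limit. Consider the complex
$$
\Gg=\bigl[V\xrightarrow{[\psi,\,\cdot\,]}V(j)\bigr]
$$
in degrees $-1,0$. First order deformations of $(E,\psi)$ are given by $H^0(\Gg)$. The derivative of $\beta$ is induced by the map $\tr_\psi:\Gg\to\Oo_X(2j)$ sending $\psi'$ to $\tr(\psi\psi')$. So $z'$ is at most the rank of $H^0(\tr_\psi)$. We have $\Hh^{-1}(\Gg)=\Oo_X(-j)$, and $\Hh^0(\Gg)\to\Oo_X(2j)$ is an isomorphism away from the zeros of $\psi$.

\smallskip
{\em Step 1: a filtration.} Put $b=j/2$ and $|A|=c_1(A)-b\,\rk(A)$. Since $V$ is semistable, $\Gg\in\Coh^b$, and $|\Gg|=3j$. The object $\Gg$ is self-dual for $\dd=R\mathcal{H}om(-,\Oo_X(j))[1]$. It has no Harder-Narasimhan factor of phase one, since it receives no nonzero map from a point or from $F[1]$ with $F$ stable of slope $b$.

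Choose a transcendental number $m^+$ within distance $1$ of $b+n-\sqrt n$, and put $m^-=j+n+2-m^+$. Reflection in $b$ exchanges $s(m^+)$ and $s(m^-)$. No object has phase exactly $1/2$ for either, by transcendence. The functor $\dd$ exchanges their semistable objects of phases $\phi$ and $1-\phi$, for $0<\phi<1$ \cite{Mar}. Let $G\subset\Gg$ be the truncation lying in $\Dd^{>m^+}$. Then $\Gg$ has a filtration in $\Coh^b$ with quotients
$$
G,\qquad \Mm\in\Dd^{>m^-}\cap\Dd^{\leq m^+},\qquad \dd G\in\Dd^{\leq m^-}.
$$
In particular $|\Mm|=3j-2|G|\geq0$. The subsheaf $\Hh^{-1}(G)\subset\Oo_X(-j)$ has torsion-free quotient, so there are two possibilities.

(A) $\Hh^{-1}(G)=\Oo_X(-j)$. As $|\Oo_X(-j)[1]|=3j/2$, the sheaf $\Hh^0(G)$ has finite length and $\Mm=0$. Then $\tr_\psi$ vanishes on $G$, and $\dd G=\Gg/G$ is a sheaf of rank one with $c_1=2j$.

(B) $G$ is a sheaf. By \eqref{slopes} its slopes are at least $b+n-o(n)$. Since $|G|\leq3j/2$, its rank is at most one.

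From now on the numerical estimates are in the limit.

\smallskip
{\em Step 2: suppose $\tr_\psi$ vanishes on $G$.} Then $z'\leq h^0(\Gg/G)$.

The sheaf $\Hh^{-1}(\dd G)$ is zero or a line bundle of slope at most $b-1\leq-1/2$. So $\dd G\in\Coh^{-n/4}$. Its slices of nonnegative level have $0\leq\alpha\leq1/2$, and they are subquotients in that heart. On such a slice $c_1+\rk/4$ equals $p(\alpha+\frac14)+q(\frac34-\alpha)$. The sum of the $\|S\|$ is therefore bounded. Since $\alpha^3\leq\frac16(\alpha+\frac14)$, Proposition \ref{clifford} gives
$$
h^0(\dd G)\leq\tfrac16\bigl(c_1(\dd G)+\tfrac14\rk(\dd G)\bigr).
$$
In case (A) this gives $z'<1$, which suffices. In case (B), $\rk(\dd G)\leq0$ and so $h^0(\dd G)\leq|G|/6$.

We next treat $\Mm$. Let $\Lambda$ be the quadratic polynomial which agrees with $R$ at $b-1$, $b$ and $b+1$. Since $R''$ is nondecreasing, $R\leq\Lambda$ on $[b,b+1]$ and $R\geq\Lambda$ on $[b-1,b]$. By Proposition \ref{clifford} and \eqref{class}, each slice $S$ of $\Mm$ satisfies $h^0(S)-h^{-1}(S)\leq\Lambda(S)$ after rescaling, with error $O(\|S\|/n)$. Before rescaling we have $|S|\geq(\sqrt n-O(1))\|S\|$, by the choice of $m^\pm$. So $\sum\|S\|=O(\sqrt n)$, and the total error tends to zero.

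The function $h^0-h^{-1}$ is subadditive on $\Coh^b$. By self-duality, even polynomials in $x-b$ vanish on the class of $\Mm$. Therefore
$$
h^0(\Mm)-h^{-1}(\Mm)\leq\Lambda'(b)\,|\Mm|=R(1+b)\bigl(\tfrac32j-|G|\bigr).
$$

It remains to bound $h^{-1}(\Gg/G)=h^0(K)$, where $K=\Hh^{-1}(\Gg/G)$. The image of $G$ in $\Hh^0(\Gg)$ has finite length. So $K$ is torsion-free of rank $1+\rk(G)$, with $c_1(K)=c_1(G)-j$ and slopes at most $b$. If $\rk(G)=0$, then $h^0(K)\leq R(|G|-j)\leq|G|$. If $\rk(G)=1$, then $|G|\geq1$ and $c_1(K)\leq j$. A nonzero section of $K$ then spans a saturated subsheaf of some slope $x\in[0,b]$, so $h^0(K)\leq x^3+(j-x)^3\leq1\leq|G|$.

Add the three estimates. As $R(1+b)\geq7/6$, we obtain
$$
z'\leq\tfrac32jR(1+j/2)=\tfrac32j+\tfrac94j^2+\tfrac98j^3\leq\tfrac{15}{8}+3j^3\leq z-\tfrac18 .
$$
The middle inequality holds because the difference of its two sides decreases on $[0,1]$ and vanishes at $j=1$.

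\smallskip
{\em Step 3: suppose $\tr_\psi$ is nonzero on $G$.} Then there is an exact sequence
$$
0\to\Ll\to G\to\Jj_W(l)\to0
$$
with $\Ll$ torsion and $W$ finite. Let $f$, of degree $w$, be the equation of the cycle of $\Ll$, and put $\lambda=l-b$. By Step 1,
$$
1\leq\lambda\leq\tfrac32j-w,\qquad\mbox{so}\qquad j\geq\tfrac23,\quad w\leq j/2 .
$$

The map $\Ll\to\Gg$ gives an extension $0\to V\to U\to\Ll\to0$ and a map $U\to V(j)$ extending $[\psi,\cdot]$. The kernel of the latter is $\Hh^{-1}(\Gg/\Ll)$, which is torsion-free. So $U$ is torsion-free, and $\Ll\subset f^{-1}V/V$. Away from the zeros of $\psi$, the map $[\psi,\cdot]$ has constant rank two, with kernel spanned by $\psi$. Hence $\Ll$ is generically generated by $\psi/f$, and Lemma \ref{layers} gives $\ch_2(\Ll)\leq9w^2+2w^3\leq10w^2$. Now $\Pi_{s(m^+)}(G)\geq0$ yields
\begin{equation}
\label{W}
0\leq\ell(W)\leq3\lambda(\lambda-1)-3(j+1)w+10w^2 .
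\end{equation}
The right side increases if we first replace $\lambda$ by $\frac32j-w$ and then $j$ by $1$. It becomes $\frac94-12w+13w^2$. Since $w\leq1/2$, it follows that $w\leq0.27$.

Put $l'=l-w$. Multiplication by $f$ induces $\Jj_W(l')\to G\to\Gg$, on which $\tr_\psi$ is still nonzero. Composing with $\Gg\to V[1]$ gives an extension
$$
0\to E\to\Ee\to E\otimes\Jj_W(l')\to0 .
$$
Twist formally so that $c_1(E)=0$. Then $\Ee$ has slope $l'/2$. Since $D\geq j$, its rank one subsheaves have slope at most $l'-j/2$, and its rank one torsion-free quotients have slope at least $j/2$.

We claim that no rank two subsheaf $F\subset\Ee$ has slope $>l'/2$. By stability of $E$, such an $F$ would inject into $E(l')$, with determinant $y$ of degree $r<l'$. On the complement $X^\circ$ of a finite set, the adjugate matrix would show that $y$ kills the extension class in $H^1(X^\circ,V(-l'))$. Our element of $H^0(X^\circ,\Gg(-l'))$, multiplied by $y$, would then come from $H^0(X^\circ,V(j+r-l'))$. This space is zero by the definition of $j$. That contradicts the nonvanishing of $\tr_\psi$, and proves the claim.

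Let $l'/2+x_i$, with $x_1\geq\cdots\geq x_4$, be the Harder-Narasimhan slopes of $\Ee$. We have shown that $x_2=x_3=-(x_1+x_4)/2$ and $0\leq x_1,-x_4\leq|l'-j|/2$. Hence $\sum x_i^2\leq(l'-j)^2/2$. Bogomolov's inequality for the factors gives
$$
-2\Delta+6l'^2-2\ell(W)=\ch_2(\Ee)\leq3l'^2+\tfrac32(l'-j)^2 ,
$$
that is, $\Delta\geq\frac34(l'+j)^2-\frac32j^2-\ell(W)$. Substitute \eqref{W}, and use $\lambda\leq\frac32j-w$ and $j\leq1$ in the terms containing $w$:
$$
\Delta\geq\Bigl[\tfrac34\bigl(\lambda+\tfrac32j\bigr)^2-\tfrac32j^2-3\lambda(\lambda-1)\Bigr]+w\bigl(\tfrac32-\tfrac{31}{4}w\bigr).
$$
The last term is at least $-1/5$. The bracket is concave in $\lambda$. Its values at $\lambda=1$ and $\lambda=\frac32j$ are $\frac34+\frac94j+\frac3{16}j^2$ and $\frac92j-\frac32j^2$, and both are at least $1+2j$ for $\frac23\leq j\leq1$. Thus $\Delta\geq2j+4/5$, and
$$
z'\leq R(2j)\leq6j+1\leq3\Delta-\tfrac75\leq z-\tfrac25 . \qedhere
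$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{noexc}]
We show that Proposition \ref{spectral} contradicts Lemma \ref{basic}. After rescaling, $\sum(h(a_i)+u_i)$ equals $\frac32a^2+\sum(\frac92a_i^2+3a_i^3)+o(1)$. Its limit is at most $6a^2+3a^3$. It is also at most $\frac32a^2+3a$ if every factor has degree at most $n/2$. We distinguish four cases, computing in the limit.

{\em Case 1: $a\leq0.13$.} Then $z\leq z'+0.108$, contradicting Proposition \ref{core}.

{\em Case 2: $0.13\leq a\leq1/2$.} We have $z\leq R(2j-2a)+6a^2+3a^3$, and the right side is convex in $a$. At $a=1/2$ it is at most $j^3+15/8$. At $a=0.13$ it is at most $R(2j-0.26)+0.108$. The function $R(2j-0.26)-3j^3$ is at most $1$ for $j\leq0.63$, increases on $[0.63,1]$, and equals $1.8628$ at $j=1$. So $z<2+3j^3$.

{\em Case 3: $a\geq1/2$, and every factor has degree at most $n/2$.} Since $j-a\leq\frac12\leq a$, we have $R(2j-2a)=8(j-a)^3\leq3(j^3-a^3)$. Hence
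$$
z-3j^3\leq3a+\tfrac32a^2-3a^3<1.9 .
$$

{\em Case 4: $f_1$ has degree greater than $n/2$.} Put $y=j-a_1\leq1/2$ and $x=a-a_1\in[0,y]$. In Proposition \ref{spectral}(ii), the term $h(2j-2a)$ and the sum contribute at most $8(y-x)^3+3a_1x+6x^2+3x^3$. This is convex in $x$ and is largest at $x=y$. Therefore
$$
z\leq d+\tfrac32j^2+a_1^3+\tfrac92y^2+3y^3,\qquad d\leq\min\bigl(\Delta,\;a_1^3+\tfrac32a_1^2\bigr).
$$
Suppose $a_1\leq3/4$. We have $3j^3-\frac32j^2\geq3y(y+\frac12)^2\geq\frac92y^2+3y^3$, so $z-3j^3\leq2a_1^3+\frac32a_1^2<2$. Suppose instead $a_1\geq3/4$. Then $y\leq1/4$ and $a_1\leq1-y$, so $a_1^3+\frac92y^2+3y^3\leq1$. Also $\frac32(j^2-j^3)\leq\frac29$. Thus $z<\Delta+\frac32+\frac32j^3\leq2\Delta+1$.

Each case gives a contradiction.
\end{proof}

\subsection{The sharp bound}

\begin{theorem}
\label{main}
There is an $n_0$ with the following property. Let $X\subset\pp^3$ be a very general surface of degree $n\geq n_0$, and let $\iota\in\{1,2\}$. Then $M_\iota(c_2)$ is nonempty and good if and only if $c_2\geq B_\iota(n)$.

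For $c_2\geq B_\iota(n)$ the moduli space is a reduced local complete intersection. Its singular locus has codimension $c_2-B_\iota(n)+1$, and $\Sigma_\iota(\Delta)$ is the only component of that codimension. The moduli space is normal if and only if $c_2>B_\iota(n)$.
\end{theorem}
\begin{proof}
The values $c_2<B_\iota(n)$ are treated in Proposition \ref{examples}. Suppose $c_2\geq B_\iota(n)$, so that $\Delta\geq2\chi-O(n^2)$. For large $n$ the same proposition shows that $\Sigma_\iota(\Delta)$ is nonempty, potentially obstructed, and of dimension $\sigma_\iota(\Delta)$. With $\epsilon$ as in Theorem \ref{noexc}, we also have $2\Delta+(1-\epsilon)\chi<\sigma_\iota(\Delta)$ for large $n$.

On $M_\iota(c_2)$ we have $D\geq\iota$ and $D\equiv\iota\pmod2$. By Theorem \ref{noexc}, every component of the potentially obstructed locus other than $\Sigma_\iota(\Delta)$ therefore has dimension less than $\sigma_\iota(\Delta)$. By \eqref{codim}, $\sigma_\iota(\Delta)$ is less than the expected dimension.

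Near $E$, the moduli space is cut out by $h^2(V)$ equations in a smooth space of dimension $h^1(V)$. So every component has at least the expected dimension, and must contain a point with $h^2(V)=0$. It follows that the moduli space is good and is a reduced local complete intersection, singular exactly where $h^2(V)>0$. The codimension is given by \eqref{codim}, and the last assertion is Serre's criterion.
\end{proof}

\end{document}
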